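\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Minimizing the Age of Information through Networks:\\ To First Order, the Optimum Is the Latency of One Packet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to lower-order terms, the minimum age of information of a single flow at a node of a multihop network. The topology, the transmission time distributions, and the packet generation and arrival times are arbitrary. Replication, preemption, and local interference are allowed. Let $T$ be the least expected time needed to bring one packet to the node, and let $\ell$ be the largest such time for a single link. No policy, even one that knows all future arrivals, has an average age below the average age at the gateway plus $T$. We construct a causal policy that exceeds this bound by $O(\sqrt{\ell T}\log(T/\ell))$ as $T/\ell\to\infty$, regardless of the number of nodes. Without interference, a paced version of preemptive Last-Generated, First-Serve (LGFS) scheduling is asymptotically optimal at all distant nodes at once in two cases: (i) on every topology with New-Better-than-Used (NBU) links, and (ii) on every tree with arbitrary links. On trees of depth $L$ its gap is only $O(\ell\log L)$, whereas the best earlier bound was linear in $L$ and required NBU links. We also exhibit a line network on which every policy pays this logarithmic term.
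\end{abstract}

\section{Introduction}
Monitoring and control applications act on the latest update they have received, and their performance depends on how old that update is. If the freshest packet at a receiver at time $t$ was generated at time $U(t)$, the \emph{age of information} \cite{kyg,survey} is
\begin{equation}
\Delta(t)=t-U(t).
\end{equation}

Bedewy, Sun, and Shroff \cite{bss} asked which scheduling discipline minimizes the age, and when the minimum can be attained. They considered one hop with parallel servers. They proved that preemptive LGFS is optimal for exponential service times, and that non-preemptive LGFS is within one mean service time of the optimum for NBU service times. The exponential result extends to all interference-free networks \cite{multihop}. The NBU result was extended in \cite{multihop} only to trees, with a gap that accumulates hop by hop and is comparable to the age itself. These results leave the optimal age undetermined to first order, even on a line of identical non-exponential links.

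The obstacle is that successive updates get in each other's way. A fresh packet that finds a link busy must either wait or discard work already done, and this can happen at every hop. We show that these collisions need cost nothing to first order. Let $T_v$ be the least expected time in which one packet can be brought from the gateway to node $v$ through an empty network. Then
\begin{equation}\label{eq:principle}
\text{minimum average age at }v=\text{average age at the gateway}+T_v+o(T_v)
\end{equation}
whenever $T_v$ is large compared with the time scale of a link. Our contributions are as follows.
\begin{itemize}
\item We prove \eqref{eq:principle} for arbitrary topologies, transmission time distributions, and arrival sequences, with or without local interference (Theorem~\ref{thm:main}). The error bound does not depend on the size of the network. The policy that attains it is causal, and it is compared with all centralized policies that know the future arrivals. It also satisfies an approximate stochastic ordering of the age at every time.
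\item For NBU links without interference, $T_v$ is an expected first-passage time. A simple distributed policy, which we call paced-LGFS, attains \eqref{eq:principle} on every topology (Theorem~\ref{thm:nbu}).
\item On trees of depth $L$ with arbitrary distributions, paced-LGFS with timeouts is within $O(\log L)$ link times of the optimum at every node (Theorem~\ref{thm:tree}). The error term in \eqref{eq:principle} cannot be made smaller than this (Theorem~\ref{thm:lower}).
\end{itemize}

Section~\ref{sec:rw} reviews earlier work and Section~\ref{sec:model} gives the model. Section~\ref{sec:results} states and discusses the results, and Section~\ref{sec:concl} concludes. All proofs are in the appendices.

\section{Related Work}\label{sec:rw}
The closest papers are \cite{bss} and \cite{multihop}, described above. For general distributions and topologies, \cite{multihop} also shows that non-preemptive LGFS is optimal among non-preemptive work-conserving policies. That class excludes preemption and deliberate idling, and we use both. We know of no earlier guarantee against all policies for non-exponential links on a general topology.

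Yates \cite{yates} computed the age on a line of preemptive exponential servers with Poisson input. It is the mean interarrival time plus the sum of the mean service times, which is an exact instance of \eqref{eq:principle}. Maranzatto and Michelen \cite{mm} related the age in Poisson gossip networks to first-passage percolation. Under interference, Tripathi, Talak, and Modiano \cite{ttm} optimized over stationary randomized policies and proposed heuristics for more general settings. Optimal and threshold-based preemption for a single server with general service times has been studied recently in \cite{li1,li2,multi}.

Several of our tools have known origins. The optimal timeout in Proposition~\ref{prop:timeout} is due to Luby, Sinclair, and Zuckerman \cite{lsz}. The area identity in Proposition~\ref{prop:area} is a form of the decomposition used in \cite{bss}. Lemma~\ref{lem:tail} adapts to controlled processes the martingale approach to first-passage concentration of Kesten \cite{kesten} and Aldous \cite{aldous}. The analysis of trees is guided by the picture of coalescing random walks \cite{arratia}.

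\section{Model and Formulation}\label{sec:model}
\subsection{Notations and Definitions}
We write $a\wedge b=\min\{a,b\}$ and $a^+=\max\{a,0\}$. The letters $c,c_0,c_1,\dots$ denote positive absolute constants. A distribution $F$ is \textbf{NBU} if $\bar F=1-F$ satisfies $\bar F(a+b)\le\bar F(a)\bar F(b)$ for all $a,b\ge0$.

\subsection{Network Model}
The network is a finite directed multigraph in which every node is reachable from the \emph{gateway}, node $0$. Packet $i$ is generated at time $s_i\ge0$ and arrives at the gateway at time $a_i\ge s_i$. These sequences are arbitrary, except that finitely many packets arrive in any bounded interval. Random arrivals that are independent of the links are covered by conditioning. Nodes keep copies of their packets, so a packet may be replicated on any number of links.

An \emph{attempt} on link $e$ carries one packet that the tail of $e$ holds when the attempt starts. Each attempt has a \emph{size} with distribution $F_e$ on $(0,\infty)$, and all sizes are independent. An attempt may be paused, resumed, or abandoned. When its total service reaches its size, the head of $e$ receives the packet.

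Interference is described by a symmetric conflict relation on links, in which each link conflicts with itself. Attempts on conflicting links cannot be served simultaneously. We describe the locality of interference by two positive integers $\chi$ and $\rho$:
\begin{itemize}
\item the links can be colored with $\chi$ colors so that distinct conflicting links have different colors;
\item if $e$ conflicts with $e'$, then the head of $e$ is at most $\rho$ directed hops from the tail of $e'$.
\end{itemize}
Without interference, $\chi=\rho=1$. For $k$-hop interference on a network with two-way links, $\chi$ and $\rho$ are bounded in terms of $k$ and the maximum degree. The system of \cite{bss} with full replication is a network of two nodes joined by parallel links.

The time scales of the network are
\begin{equation}\label{eq:ell}
\ell_e=\inf_{0<\theta\le\infty}\frac{\E[X\wedge\theta]}{\Prb\{X\le\theta\}}\quad(X\sim F_e),\qquad
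\ell=\max_e\ell_e,\qquad \omega=4\rho^2\chi\ell .
\end{equation}
We have $\ell_e\le\E[X]$, and $\ell_e$ is finite even if $\E[X]$ is not. We assume that $\ell>0$.

\subsection{Scheduling Policy}
A policy decides which attempts to start and to serve, and takes finitely many actions in bounded time. It may be centralized and randomized, and it may know all the $s_i$ and $a_i$ in advance. It learns the size of an attempt only when the attempt completes. Let $\Pi$ be the set of all policies. A policy is \textbf{causal} if it does not use future arrivals.

\begin{definition}[Latency]
In the \emph{single-packet problem}, the gateway holds one packet at time $0$ and no other packet ever arrives. The \textbf{latency} $T_v$ is the infimum, over all policies, of the expected time at which node $v$ receives this packet.
\end{definition}

\subsection{Age Performance Metric}
Let $U_v(t)$ be the largest generation time among the packets that $v$ holds at time $t$. Every node starts with a packet generated at time $0$, and we set $U_v(t)=0$ for $t<0$. Under policy $\pi$, the age and the average age of $v$ are
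\begin{equation}
\Delta_{v,\pi}(t)=t-U_v(t),\qquad
\bar\Delta_v(\pi)=\limsup_{H\to\infty}\frac1H\,\E\int_0^H\Delta_{v,\pi}(t)\,dt .
\end{equation}
The average age $\bar\Delta_0$ at the gateway does not depend on the policy.

\subsection{Preliminary Propositions}
Two facts are used throughout. Both are proved in Appendix~\ref{app:prelim}. A link uses \emph{timeout} $\theta$ if it abandons each attempt after $\theta$ units of service and starts a new one. The total service until a success is its \emph{crossing time}.

\begin{proposition}\label{prop:timeout}
(a) Under any policy that almost surely completes an attempt on link $e$, the expected service given to $e$ up to its first completion is at least $\ell_e$.
(b) For every $\epsilon>0$ there is a timeout whose crossing time $Y$ satisfies $\E[Y-a\mid Y>a]\le\ell_e+\epsilon$ for all $a\ge0$ with $\Prb\{Y>a\}>0$.
\end{proposition}

\begin{proposition}\label{prop:area}
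(a) Every $\pi\in\Pi$ satisfies $\bar\Delta_v(\pi)\ge\bar\Delta_0+T_v$.
(b) Suppose that under policy $P$, for every $u\ge0$, the expected time from $u$ until $U_v$ is at least $U_0(u)$ is at most $R$. Then $\bar\Delta_v(P)\le\bar\Delta_0+R$.
\end{proposition}

\section{Age-Optimality Results}\label{sec:results}
We first treat arbitrary networks. We then give explicit distributed policies for NBU links and for trees.

\subsection{Arbitrary Networks and Distributions}
Fix a node $v$ and a number $\Lambda\ge2+T_v/\omega$. Let $y$ be a slack of order $\omega\sqrt\Lambda\ln\Lambda$, specified in Appendix~\ref{app:main}, and let $\tau=7y+2\omega$. Fix a single-packet policy $\varphi$ whose expected delivery time to $v$ is at most $T_v+\omega$.

\begin{definition}[Wave policy]
At each time $i\tau$, $i=0,1,\dots$, the controller starts \emph{wave} $i$. This is a run of $\varphi$ for the freshest packet at the gateway, stopped after time $T_v+6y$. The waves are kept in the controller's memory and ignore one another.

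An attempt of wave $i$ on link $e$ is carried out physically if the packet of the wave is physically present at the tail of $e$ when the attempt starts. It remains physical as long as no later wave has reached, in memory, the tail of a link that conflicts with $e$. If an attempt is not physical, or ceases to be, the controller draws its size at random, conditionally on the service already given.
\end{definition}

This policy is causal. It is feasible because $\varphi$ respects the conflicts within a wave, and an earlier wave always yields to a later one. A size has the same law whether it is observed or drawn. Hence the waves in memory are independent runs of $\varphi$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every network, node $v$, and $\Lambda\ge2+T_v/\omega$, the wave policy $P$ satisfies the following for all generation and arrival times.
\begin{itemize}
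\item[(a)] The average age obeys
\begin{equation}\label{eq:main}
\bar\Delta_0+T_v\le\inf_{\pi\in\Pi}\bar\Delta_v(\pi)\le\bar\Delta_v(P)\le\bar\Delta_0+T_v+c\,\omega\sqrt\Lambda\,\ln\Lambda .
\end{equation}
\item[(b)] There is $g\le c\,\omega\sqrt\Lambda\ln^2\Lambda$ such that, for all $\pi\in\Pi$ and $t,x\ge0$,
\begin{equation}\label{eq:st}
\Prb\{\Delta_{v,P}(t+g)>x+g\}\le\Prb\{\Delta_{v,\pi}(t)>x\}+\Lambda^{-2}.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Take $\Lambda=2+T_v/\omega$. For $T_v\ge\omega$, the ratio of $\bar\Delta_v(P)$ to the optimum is $1+O(\ln\Lambda/\sqrt\Lambda)$. This tends to one as $T_v/\omega\to\infty$, uniformly over networks, distributions, and arrivals. Thus knowledge of future arrivals has no first-order value. Part (b) shows that the same policy serves for age thresholds as well as for averages: after a shift that is small compared with $T_v$, it nearly dominates every policy at every time.

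The proof rests on two facts. First, no policy delivers a packet much faster than $T_v$, except with very small probability. Second, if a later wave often caught up with the route of an earlier one, then the beginning of the later wave could be joined to the end of the earlier one. This would produce a single-packet policy that is too fast.

\subsection{NBU Transmission Time Distributions}
Theorem~\ref{thm:main} reduces age minimization to the single-packet problem. When that problem has a simple solution, no central controller is needed.

\begin{definition}[Paced-LGFS]
At each time $i\tau$, the gateway releases \emph{token} $i$, which contains its freshest packet. Whenever a node obtains a token with a larger index than any it has seen, all its outgoing links abandon their work and start sending that token, using timeouts if these are specified. After a success, a link stays idle until the next such event.
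\end{definition}

\begin{theorem}\label{thm:nbu}
Suppose that there is no interference and that every $F_e$ is NBU. Then $T_v=\E[d(0,v)]$, where $d$ is the shortest-path distance with independent link lengths $X_e\sim F_e$. Moreover, for each $\Lambda\ge2$ there is a period $\tau$, depending only on $\ell$ and $\Lambda$, such that paced-LGFS without timeouts satisfies \eqref{eq:main} and \eqref{eq:st} at every node with $2+T_v/\omega\le\Lambda$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:nbu}.
\end{proof}

The links need no knowledge of the topology or the distributions. The only parameter is the period at the gateway.

\subsection{Tree Networks}
Suppose now that each node other than the gateway has exactly one incoming link. This is the topology of the NBU result in \cite{multihop}.

\begin{theorem}\label{thm:tree}
Consider a tree of depth at most $L$, without interference and with arbitrary distributions $F_e$. Then $T_v$ is the sum of $\ell_e$ over the path from the gateway to $v$. With suitable timeouts and a period of order $\ell(1+\ln L)$, paced-LGFS satisfies
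\begin{equation}
\bar\Delta_v(\text{paced-LGFS})\le\bar\Delta_0+T_v+c\,\ell\,(1+\ln L)
\end{equation}
at every node, for all generation and arrival times.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:tree}.
\end{proof}

The logarithm is a property of the network and is not an artifact of the policy.

\begin{theorem}\label{thm:lower}
Consider a line of $L$ links without interference, on which sizes equal $4$ or $5$ with equal probability. Let $s_i=a_i=i$ for $i\ge1$. There is $c_0>0$ such that, for all sufficiently large $L$ and all $\pi\in\Pi$, the last node satisfies
\begin{equation}
\bar\Delta_L(\pi)\ge\bar\Delta_0+T_L+c_0\ln L .
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

This distribution is NBU. By Theorems~\ref{thm:tree} and~\ref{thm:lower}, the optimal average age on this line is $4.5L+\Theta(\log L)$.

\subsection{Discussion}
\subsubsection{Preemption vs. Non-Preemption}
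The simulations in \cite{bss} show that preemptive LGFS can fail badly with NBU service, because frequent arrivals prevent any packet from finishing. Our results locate this failure in the spacing of the packets. Once the gateway spaces them, preemption is asymptotically optimal.

\subsubsection{Why the Gap on Trees Is Logarithmic}
Travel times over $L$ hops typically fluctuate by about $\sqrt L$. Tokens released only $\log L$ apart therefore collide often. However, a collision on a tree merges two tokens permanently, at an expected cost of $O(\ell)$. The later tokens also merge with one another, and the $i$-th of them is still present when it meets a given update with probability $O(1/i)$. Summing over $i$ gives the logarithm. On a general topology an older token can survive on another route, so this argument does not apply.

\subsubsection{Scope}
The results concern one flow, and the constants are not optimized. Theorem~\ref{thm:main} gives a gap of order $\omega$ when $T_v=O(\omega)$, so it does not improve the one-hop bound of \cite{bss}. The wave policy depends on $v$ and takes $\varphi$ as an input. We do not address the computation of $\varphi$ outside the cases of Theorems~\ref{thm:nbu} and~\ref{thm:tree}.

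\section{Conclusions}\label{sec:concl}
In any network with local interference, the minimum age at a distant node is, to first order, the age at the gateway plus the latency of one packet. Without interference, paced-LGFS attains this value on all NBU networks and all trees. On trees, the worst-case second-order term is logarithmic in the depth. On general topologies it lies between order $\omega\ln\Lambda$ and order $\omega\sqrt\Lambda\ln\Lambda$, and its exact order remains open.

\appendices
\section{Proofs of Propositions \ref{prop:timeout} and \ref{prop:area}}\label{app:prelim}
\begin{proof}[Proof of Proposition~\ref{prop:timeout}]
(a) Consider the $k$-th attempt on $e$, of size $X$. Fix the policy's random choices and all other sizes. Let $\Theta$ be the service that this attempt would receive before the first completion on $e$ if $X$ were infinite. Then $\Theta$ is independent of $X$. Up to the first completion the attempt actually receives $X\wedge\Theta$, and it is the first to complete exactly when $X\le\Theta$. By \eqref{eq:ell}, $\E[X\wedge\Theta]\ge\ell_e\Prb\{X\le\Theta\}$. Summing over $k$ proves (a).

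(b) Let $r(\theta)$ be the ratio in \eqref{eq:ell}. It is the mean crossing time with timeout $\theta$, and it is lower semicontinuous on $(0,\infty]$. Choose $0<\theta_0\le\epsilon/2$ so small that the minimum $\mu$ of $r$ on $[\theta_0,\infty]$ is at most $\ell_e+\epsilon/2$. Use a minimizer $\theta$ as the timeout.

Let $m(a)$ be the expected remaining crossing time when the current attempt has received service $a<\theta$. For $a\ge\theta_0$,
\[
\mu=\E[X\wedge a]+\bar F_e(a)m(a)\ge\mu F_e(a)+\bar F_e(a)m(a),
\]
so $m(a)\le\mu$. For $a<\theta_0$ it follows that $m(a)\le\theta_0+\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Let $D_v(s)$ be the first time at which $v$ holds a packet generated after $s$. Since $t-U_v(t)=\int_0^t\mathbf 1\{D_v(s)>t\}\,ds$, we have
\begin{equation}\label{eq:area}
\int_0^H\Delta_v(t)\,dt=\int_0^H\big(D_v(s)\wedge H-s\big)\,ds .
\end{equation}
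Part (b) follows by comparing \eqref{eq:area} at $v$ and at $0$, since $\E[D_v(s)-D_0(s)]\le R$ whenever $D_0(s)<\infty$.

For (a), regard all packets generated after $s$ as copies of one packet, and simulate all attempts that carry other packets. This turns $\pi$ into a single-packet policy that starts at time $D_0(s)$ and has delivery time $D_v(s)-D_0(s)$. If it has not succeeded by time $H$, we may start over with a nearly optimal policy. For $D_0(s)\le H$ this gives
\[
T_v\le\E[D_v(s)\wedge H-D_0(s)]+T_v\Prb\{D_v(s)>H\}.
\]
Integrating over $s$ yields
\[
\E\int_0^H\Delta_v(t)\,dt\ge\int_0^H\Delta_0(t)\,dt+T_v\big(H-\E[\Delta_v(H)]\big).
\]
The age grows at rate at most one, so $\Delta_v(H)^2/2\le\int_0^H\Delta_v(t)\,dt$. If $\bar\Delta_v(\pi)<\infty$, this implies
\begin{equation}\label{eq:sqrtH}
\E[\Delta_v(H)]=O(\sqrt H).
\end{equation}
Dividing by $H$ and taking the upper limit proves (a).
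\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
Write $T=T_v$, and note that $T\le\Lambda\omega$. Raising $\Lambda$ to a large absolute constant only changes $c$, so we assume that $\Lambda$ is large.

For a set $S$ of nodes, let $\Gamma(S)\supseteq S$ be the set of nodes at most $\rho$ hops from $S$. In a single-packet run, a node is \emph{informed} once it holds the packet. The \emph{delivery chain} is obtained by tracing back from $v$ through the attempts that first informed each node.

\emph{Step 1: Handing a packet over to a simulated run.}
A \emph{round} consists of $\rho$ phases. In each phase, every color class is active for time $4\rho\ell$, so a round lasts $\omega$. An active link whose tail is informed tries to send the packet, using a timeout with mean crossing time at most $2\ell$. By Markov's inequality it fails in that phase with probability at most $1/(2\rho)$. Hence, if $S$ is informed, one round informs any given node of $\Gamma(S)$ with probability at least $1/2$. After $K$ rounds the probability is at least $1-2^{-K}$.

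Suppose that the controller keeps a single-packet run in memory, called the \emph{model run}, and freezes it at some instant. Call a node \emph{late} if it lies on the eventual delivery chain of the model run and all subsequent attempts of that chain start at or after the freeze.

\begin{lemma}\label{lem:hand}
Suppose that the nodes of $S$ hold the real packet. For every $K\ge1$ there is a policy that performs $K$ rounds and then resumes the model run, with its usual conditional law, and that has the following property. Given the entire model run, if $\Gamma(S)$ contains a late node, then with probability at least $1-2^{-K}$ the real packet reaches $v$ no later than the model run does.
\end{lemma}
\begin{proof}
After the rounds, resume the model run. Carry out physically each newly started attempt whose tail holds the real packet, and draw the sizes of all other attempts. The physical attempts are a subset of those of the model run, so this is feasible. The sizes have the same law in both cases, so the model run is independent of the outcomes of the rounds.

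Given the model run, fix a late node $w\in\Gamma(S)$. The rounds inform $w$ with probability at least $1-2^{-K}$. If they do, then by induction every attempt of the chain after $w$ is physical.
\end{proof}

\emph{Step 2: No policy is much faster than $T$.}
\begin{lemma}\label{lem:tail}
There is an absolute constant $c_1$ such that, with $y=c_1\omega\sqrt\Lambda\ln\Lambda$, the delivery time $C$ of every single-packet policy satisfies $\Prb\{C\le T-y\}\le\Lambda^{-7}$.
\end{lemma}
\begin{proof}
For $S\ni0$, let $V(S)$ be the infimum of the expected delivery time when $S$ is informed and no attempt has started. Then $V$ is non-increasing in $S$, $V(\{0\})=T$, and $V(S)=0$ if $v\in S$. Put $K=\lceil\log_2\Lambda\rceil$ and $b=(K+1)\omega$.

Suppose that a model run has expected remaining duration $m$ and almost surely has a late node in $\Gamma(S)$. Apply Lemma~\ref{lem:hand}, and start over with a nearly optimal policy if the real packet has not arrived when the model run ends. This shows that
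\begin{equation}\label{eq:V}
V(S)\le K\omega+m+2^{-K}T\le b+m .
\end{equation}

Fix any single-packet policy. Let $\F_t$ be its history, $S_t$ its informed set, and $Z(t)=V(S_t)$. The process $Z$ is non-increasing. We draw two consequences from \eqref{eq:V}.

First, take a nearly optimal run from $\Gamma(S)$ as the model run, frozen at its start. This gives $V(S)\le b+V(\Gamma(S))$. Since $S_t\subseteq\Gamma(S_{t-})$, every jump of $Z$ has size at most $b$.

Second, let $\sigma\le\sigma'$ be bounded stopping times, and condition on $\F_\sigma$. Take as the model run the given policy frozen at $\sigma$, continued until $\sigma'$, and then replaced by a nearly optimal policy from $S_{\sigma'}$. If $v\notin S_\sigma$, the first node of its chain outside $S_\sigma$ is late and belongs to $\Gamma(S_\sigma)$. Therefore
\begin{equation}\label{eq:almost}
\E[Z(\sigma)-Z(\sigma')\mid\F_\sigma]\le b+\E[\sigma'-\sigma\mid\F_\sigma].
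\end{equation}
If $v\in S_\sigma$, the left side is zero and \eqref{eq:almost} is trivial.

Let $\delta_k=Z(kb)-Z((k+1)b)$. From any stopping time in $[kb,(k+1)b]$, the further decrease of $Z$ in this interval has conditional mean at most $2b$, by \eqref{eq:almost}. It therefore exceeds $4b$ with probability at most $1/2$. Stop each time the decrease since the previous stop exceeds $4b$, and use the bound on the jumps. This gives
\begin{equation}\label{eq:delta}
\Prb\{\delta_k>5bj\mid\F_{kb}\}\le2^{-j},\qquad j=1,2,\dots
\end{equation}

Let $n=\lceil\Lambda\omega/b\rceil$ and $M_k=T-Z(kb)-kb$ for $0\le k\le n$. Define the Snell envelope by $\hat M_n=M_n$ and $\hat M_k=\max\{M_k,\E[\hat M_{k+1}\mid\F_{kb}]\}$. It is a supermartingale, and $\hat M_k$ is the largest conditional expectation of $M$ at a stopping time in $\{k,\dots,n\}$. By \eqref{eq:almost},
\[
M_k\le\hat M_k\le M_k+b,\qquad\text{and hence}\qquad|\hat M_{k+1}-\hat M_k|\le\delta_k+2b .
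\]
Set $\eta=1/(\omega\sqrt\Lambda)$, so that $\eta b$ is small. The inequality $e^z\le1+z+z^2e^{|z|}$ and \eqref{eq:delta} give, for an absolute constant $c_2$,
\[
\E\big[e^{\eta(\hat M_{k+1}-\hat M_k)}\mid\F_{kb}\big]\le e^{c_2\eta^2b^2}.
\]

If $C\le T-y$, then $k=\lceil C/b\rceil\le n$ satisfies $Z(kb)=0$ and $M_k\ge y-b$. Also $\hat M_0\le b$. The maximal inequality for non-negative supermartingales yields
\[
\Prb\{C\le T-y\}\le\exp\big(-\eta(y-2b)+c_2n\eta^2b^2\big).
\]
Here $\eta y=c_1\ln\Lambda$, $\eta b\le1$, and $n\eta^2b^2\le2(K+1)=O(\ln\Lambda)$. A sufficiently large $c_1$ proves the lemma.
\end{proof}

We use this $y$ in the wave policy. Since $\Lambda$ is large, $\omega\le y\le\Lambda\omega/6$.

\emph{Step 3: Later waves rarely obstruct an earlier one.}
Let $C_i$ be the time that wave $i$ needs, in memory, to reach $v$, and consider the run of $\varphi$ before it is stopped. Lemma~\ref{lem:tail} gives $\E[(T-C_i)^+]\le y+\omega$. Since $\E[C_i]\le T+\omega$, we get $\E[(C_i-T)^+]\le y+2\omega\le3y$. Call wave $i$ \emph{timely} if $C_i\le T+6y$. The waves are timely independently, each with probability at least $1/2$.

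Call a timely wave \emph{obstructed} if, for some link $e$ of its delivery chain, a later wave reaches the tail of a link conflicting with $e$ before the chain's attempt on $e$ completes. All these events refer to the runs in memory. By induction along the chain, a timely wave that is not obstructed delivers its packet physically.

\begin{lemma}\label{lem:obs}
Each wave is obstructed with probability at most $\Lambda^{-4}$.
\end{lemma}
\begin{proof}
It suffices to consider wave $0$. Suppose that wave $j\ge1$ obstructs it on link $e$ by reaching a node $u$ at time $t<C_0$. Put $k=\lfloor t/\omega\rfloor$. If wave $0$ is frozen at time $k\omega$, the head of $e$ is late. It also lies in $\Gamma(\{u\})$, by the definition of $\rho$.

Thus the following event $E_{jk}$ occurs for some $j,k$ with $j\tau\le(k+1)\omega$. We have $k\omega<C_0\le T+6y$. Moreover, $\Gamma(S)$ contains a late node of wave $0$ frozen at $k\omega$, where $S$ is the set that wave $j$ has informed by time $(k+1)\omega$.

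For fixed $j$ and $k$, define a single-packet policy as follows.
\begin{enumerate}
\item Run $\varphi$ physically for time $(k+1)\omega-j\tau$. This run plays the role of wave $j$.
\item Simulate an independent run of $\varphi$ up to time $k\omega$ and freeze it. This run plays the role of wave $0$, and simulating it takes no real time.
\item Apply Lemma~\ref{lem:hand} with $K=1$.
\end{enumerate}
With probability at least $\Prb\{E_{jk}\}/2$, this policy delivers within time
\[
\big((k+1)\omega-j\tau\big)+\omega+(T+6y-k\omega)\le T+6y+2\omega-\tau=T-y .
\]
By Lemma~\ref{lem:tail}, $\Prb\{E_{jk}\}\le2\Lambda^{-7}$. Since $T+6y\le2\Lambda\omega$, only $k\le2\Lambda$ and $j\le\Lambda/2$ are relevant. A union bound gives probability at most $4\Lambda^{-5}\le\Lambda^{-4}$.
\end{proof}

\emph{Step 4: The age bounds.}
Call a wave \emph{good} if it is timely and not obstructed. Fix a time $u\ge0$. Among the waves started at or after $u$, let $J$ be the number that precede the first good one. Then
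\begin{equation}\label{eq:J}
\Prb\{J\ge n\}\le2^{-n}+n\Lambda^{-4}.
\end{equation}
Put $m=\lceil\Lambda\rceil$. Whether wave $i$ is good depends only on waves $i,\dots,i+m-1$, and each wave is good with probability at least $1/4$. Considering every $m$-th wave gives $\Prb\{J\ge n\}\le(3/4)^{n/m}$. Using this bound for $n>m^2$, and \eqref{eq:J} for $n\le m^2$, shows that $\E[J]$ is bounded by an absolute constant.

A packet at least as fresh as $U_0(u)$ reaches $v$ by time $u+(J+1)\tau+T+6y$. Proposition~\ref{prop:area} now gives \eqref{eq:main}.

For (b), let $u=t-T+y$, $n=\lceil3\log_2\Lambda\rceil$, and $g=7y+n\tau$. Every packet generated after $U_0(u)$ reaches the gateway after time $u$. Apply Lemma~\ref{lem:tail} to the single-packet policy constructed in the proof of Proposition~\ref{prop:area}. It shows that, under $\pi$,
\[
\Prb\{U_v(t)>U_0(u)\}\le\Lambda^{-7}.
\]
Under $P$, the bound \eqref{eq:J} gives
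\[
\Prb\{U_v(t+g)<U_0(u)\}\le2\Lambda^{-3}.
\]
This is trivial if $u<0$. Now, if $U_0(u)\ge t-x$, the left side of \eqref{eq:st} is at most $2\Lambda^{-3}$. Otherwise $\Prb\{\Delta_{v,\pi}(t)>x\}\ge1-\Lambda^{-7}$. In both cases \eqref{eq:st} holds. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:nbu}}\label{app:nbu}
Let $H_e=-\ln\bar F_e$. The NBU property says that $H_e$ is superadditive. Attempts on $e$ that have received services $a_1,\dots,a_k$ are all incomplete with probability $\exp(-\sum_jH_e(a_j))$.

Only the first completion on each link matters for a single packet. We may therefore construct any run from independent unit exponential variables $E_e$, with the first completion on $e$ occurring when $\sum_jH_e(a_j)$ reaches $E_e$. Since $\sum_jH_e(a_j)\le H_e(\sum_ja_j)$, this requires total service at least $X_e=\inf\{x:H_e(x)\ge E_e\}$. The $X_e$ are independent with distributions $F_e$, and the delivery time is at least $d(0,v)$.

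\emph{Flooding} starts one uninterrupted attempt on each link as soon as its tail is informed. Its delivery time is $d(0,v)$, so $T_v=\E[d(0,v)]$.

Take flooding as $\varphi$, and take $\tau$ as in Appendix~\ref{app:main}. Paced-LGFS sends each token at most once on each link. Assign an independent size to every pair of a token and a link, and let wave $i$ be flooding from time $i\tau$ with the sizes of token $i$. Token $i$ never reaches a node earlier than wave $i$ does.

Suppose that wave $i$ is good. No later token then reaches the tail of a link on its delivery chain before the attempt on that link completes. By induction along the chain, token $i$ follows the wave without delay and reaches $v$ on time. Steps 3 and 4 of Appendix~\ref{app:main} therefore apply to paced-LGFS. Neither $\varphi$ nor $\tau$ depends on $v$, which proves the theorem. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:tree}}\label{app:tree}
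The formula for $T_v$ follows from Proposition~\ref{prop:timeout}, applied to each link of the path to $v$. Number the nodes of this path $0,\dots,L$, with link $h$ entering node $h$. The same estimates hold for shorter paths.

Choose the timeouts by Proposition~\ref{prop:timeout}(b) with $\epsilon=\ell/L$. Let $Y_{j,h}$ be the crossing time of token $j$ on link $h$. These variables are independent, $\sum_h\E[Y_{j,h}]\le T_v+\ell$, and all their means and mean residual lives are at most $2\ell$. By Markov's inequality,
\begin{equation}\label{eq:Ytail}
\Prb\{Y_{j,h}>4\ell k\}\le2^{-k},\qquad k=1,2,\dots
\end{equation}
Set $\tau=c_3\ell(1+\ln L)$, where $c_3\ge640$ is a sufficiently large absolute constant.

Tokens reach each node in increasing order of index. Let $t_h(i)$ be the first time at which node $h$ holds a token of index at least $i$. We call the sequence $(t_h(i))_h$ \emph{front} $i$. A \emph{hit} on front $i$ is the preemption of a token of index at least $i$ on some link $h$ before time $t_h(i)$. Each token can cause at most one hit on a given front. Tokens are unaffected by older tokens, so the expected number $N$ of hits is the same for every front.

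\emph{Step 1: $N$ is finite.}
Let $i\ge L$. Before time $i\tau$, front $0$ has suffered fewer than $i$ hits, so it has taken part in at most $2i$ crossings. If $t_L(0)>i\tau$, their crossing times sum to at least $i\tau$. Each crossing time is independent of the history before it starts, and \eqref{eq:Ytail} gives $\E[e^{Y/(8\ell)}]\le5$. Hence
\begin{equation}\label{eq:far}
\Prb\{\text{token $i$ hits front $0$}\}\le\Prb\{t_L(0)>i\tau\}\le25^ie^{-i\tau/(8\ell)}\le e^{-i}.
\end{equation}

\emph{Step 2: Each hit costs $O(\ell)$.}
Let $\mathcal G_h$ be generated by all crossing times on links $1,\dots,h$. The arrivals at node $h-1$ are $\mathcal G_{h-1}$-measurable.

Consider the first token of front $i$ to arrive at node $h-1$. The difference between $t_h(i)-t_{h-1}(i)$ and the crossing time of this token on link $h$ is a sum over the hits on that link. Each term is the crossing time of the new token minus the residual crossing time of the preempted token. Given $\mathcal G_{h-1}$ and the occurrence of that hit, each of these two quantities has mean at most $2\ell$.

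Let $K_i$ be the sum, over all $h$, of the absolute values of these differences. We obtain
\begin{equation}\label{eq:kick}
\E[K_i]\le4\ell N,\qquad \E[t_L(i)]-i\tau\le T_v+\ell+2\ell N .
\end{equation}

\emph{Step 3: The probability of a hit by token $i$.}
Fix $1\le i\le L$, and put $x=i\tau$ and $m=3\tau+8\ell N$. We show that
\begin{equation}\label{eq:hit}
\Prb\{\text{token $i$ hits front $0$}\}\le40\,m/x .
\end{equation}
Define three crossing times on each link $h$:
\begin{itemize}
\item $Y^0_h=Y_{i,h}$;
\item $Y^+_h$ belongs to the first token of index greater than $i$ that reaches node $h-1$;
\item $Y^-_h$ belongs to the first token of index at least $0$ that reaches node $h-1$, if its index is less than $i$. Otherwise $Y^-_h$ is an independent copy, which we add to $\mathcal G_h$.
\end{itemize}
Given $\mathcal G_{h-1}$, these three variables are i.i.d. Let $M$ be the maximum of all $3L$ of them. By \eqref{eq:Ytail} and the choice of $c_3$, $\E[M^2]\le\tau^2$. The processes
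\[
G_h=\tau+\sum_{k\le h}(Y^+_k-Y^0_k),\qquad Q_h=\sum_{k\le h}(Y^0_k-Y^-_k)
\]
are martingales whose increments have equal conditional variances.

Let $\nu$ be the first $h\ge1$ such that token $i$ fails to reach node $h$ or $|G_h|>x$, and let $\nu=L$ if there is no such $h$. If token $i$ reaches node $h$, it does so at time $x+\sum_{k\le h}Y_k^0$, no later than $t_h(i+1)$. In that case $G_h\ge-K_{i+1}$. Applying this at $h=\nu-1$ gives $G_\nu\ge-K_{i+1}-M$. By optional stopping and \eqref{eq:kick},
\[
\E|G_\nu|=\tau+2\E[(-G_\nu)^+]\le\tau+2(4\ell N+\tau)=m .
\]
Also $|G_\nu|\le x+M$, which implies $G_\nu^2\le2x|G_\nu|+4M^2$. Equality of the variances now gives
\begin{equation}\label{eq:Q}
\E[Q_\nu^2]=\E[G_\nu^2]-\tau^2\le2xm+4\tau^2\le4xm .
\end{equation}

Suppose that token $i$ hits front $0$ on link $h$. Then it reaches node $h-1$, and no independent copy is used among $Y^-_1,\dots,Y^-_h$. Moreover,
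\[
x+\sum_{k<h}Y^0_k<t_h(0)\le\sum_{k\le h}Y^-_k+K_0 ,
\]
so $-Q_h>x-M-K_0$. Either $h\le\nu$, or else $|G_\nu|>x$. Hence one of the following four events occurs:
\[
|G_\nu|>x,\qquad M\ge x/3,\qquad K_0\ge x/3,\qquad\max_{h\le\nu}|Q_h|\ge x/3 .
\]
By Markov's inequality, Doob's inequality, \eqref{eq:kick}, and \eqref{eq:Q}, their probabilities sum to at most
\[
(m+3\tau+12\ell N+36m)/x\le40m/x .
\]
This proves \eqref{eq:hit}.

\emph{Step 4: Closing the estimate.}
Summing \eqref{eq:far} and \eqref{eq:hit} over $i$ gives
\[
N\le1+40\Big(3+\frac{8\ell N}{\tau}\Big)(1+\ln L)\le1+120(1+\ln L)+\frac N2 .
\]
Since $N$ is finite, $N\le2+240(1+\ln L)$. After any time $u$, a token is released within time $\tau$. By \eqref{eq:kick}, Proposition~\ref{prop:area}(b) applies with $R=\tau+T_v+\ell+2\ell N$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}
Here $\ell_e=4.5$, $T_L=4.5L$, and $\bar\Delta_0=1/2$. Fix a policy with finite average age and an integer horizon $H$. Modify the policy after time $H$ so that it abandons all work and sends packet $H$ along the line.

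For $1\le s\le H$, let $t_h(s)$ be the first time at which node $h$ holds a packet of index at least $s$. Then $t_L(s)\le H+5L$, and exactly $\Delta_L(H)$ values of $s$ have $t_L(s)>H$.

Among the attempts on link $h$ that carry packets of index at least $s$, consider the first to accumulate four units of service. Let $X_h(s)$ be its size. Nothing about a size is revealed before four units have been given, so $X_h(s)$ is uniform on $\{4,5\}$. These attempts need total service at least $X_h(s)$ before one of them completes. Hence
\[
W_h(s):=t_h(s)-t_{h-1}(s)-X_h(s)\ge0 .
\]
Put $\mathcal W=H^{-1}\sum_{s=1}^H\sum_{h=1}^L\E[W_h(s)]$. By \eqref{eq:area} and \eqref{eq:sqrtH},
\begin{equation}\label{eq:excess}
\frac1H\,\E\int_0^H\Delta_L(t)\,dt=\bar\Delta_0+T_L+\mathcal W-o(1)\qquad(H\to\infty).
\end{equation}
It remains to bound $\mathcal W$ from below.

\emph{Step 1: Two nearby fronts cannot both move at full speed.}
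Fix $s$ and $s'=s+x\le H$. Let $G_h=t_h(s')-t_h(s)\ge0$, so that $G_0=x$. Write $W_h=W_h(s)$ and $W'_h=W_h(s')$. Call link $h$ \emph{shared} if $X_h(s)$ and $X_h(s')$ belong to the same attempt.

If link $h$ is shared, then $t_h(s)\ge t_{h-1}(s')+4$, and so
\begin{equation}\label{eq:shared}
W_h\ge G_{h-1}-1 .
\end{equation}
If it is not shared, then between times $t_{h-1}(s)$ and $t_h(s')$ the link gives at least four units of service to packets of index below $s'$. It also gives at least $X_h(s')$ units to the other packets. Thus $W'_h\ge4-G_{h-1}$. In either case,
\begin{equation}\label{eq:conflict}
W_h+W'_h\ge\tfrac12\qquad\text{whenever }\tfrac32\le G_{h-1}\le\tfrac72 .
\end{equation}

Let $\kappa$ be the first $h$ with $G_h\le7/2$, and suppose that $1\le\kappa<L$. Then $G_\kappa>5/2-W_\kappa$. So either $W_\kappa\ge1$, or \eqref{eq:conflict} applies to link $\kappa+1$. In both cases, the sum of $W_h+W'_h$ over $h\in\{\kappa,\kappa+1\}$ is at least $1/2$.

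\emph{Step 2: Fronts that start $x$ apart meet after about $x^2$ hops.}
Let $\tilde X_h=X_h(s)$ if link $h$ is not shared, and let $\tilde X_h$ be an independent uniform element of $\{4,5\}$ otherwise. The $2L$ variables $\tilde X_h$ and $X_h(s')$ come from distinct draws. The role of each draw is determined before its value is revealed. They are therefore independent and uniform, and
\[
S_h=x+\sum_{k\le h}\big(X_k(s')-\tilde X_k\big)
\]
is a lazy simple random walk. For $h\le\kappa$, \eqref{eq:shared} gives $|X_h(s)-\tilde X_h|\le W_h$. Hence
\[
|G_h-S_h|\le B:=\sum_{k=1}^L(2W_k+W'_k),\qquad h\le\kappa\wedge L .
\]

Let $x$ be large, with $4x^2\le L$. By Donsker's theorem, with probability at least an absolute constant $c_4>0$, the walk stays above $x/2$ for $x^2$ steps and falls below $-x/2$ before step $4x^2$. If also $B\le x/4$, then $x^2<\kappa<4x^2$. Step 1 and Markov's inequality give
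\begin{equation}\label{eq:scale}
\sum_{x^2<h\le4x^2}\E[W_h+W'_h]\ge\frac12\Big(c_4-\frac{4\,\E[B]}{x}\Big).
\end{equation}

\emph{Step 3: Summing over scales.}
Sum \eqref{eq:scale} over $1\le s\le H-x$ and divide by $H$. Then sum over the powers of two $x$ in $[L^{1/4},\sqrt L/2]$. For large $L$ there are at least $\frac15\log_2L$ such values, their ranges of hops are disjoint, and $\sum_x12/x\le1$. For $H\ge\sqrt L$ we obtain
\[
2\mathcal W\ge\frac12\Big(\frac{c_4}{10}\log_2L-\mathcal W\Big).
\]
Thus $\mathcal W\ge(c_4/50)\log_2L$, and \eqref{eq:excess} completes the proof. \hfill$\blacksquare$

\end{document}
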